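\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}

\title{Rainbow matchings two vertices away from bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is conjectured that $2n$ matchings of size $n$ in any graph have a rainbow matching of size $n$. We prove this for perfect matchings of a graph that becomes bipartite when two vertices are deleted. For even $n$ the bound is sharp already in this class. A second conjecture says that $n$ matchings of size $n$ in any graph have a rainbow matching of size $n-1$. We show that its natural cooperative extension is false: if the hypothesis is placed on unions of pairs, then about $3n/2$ sets are necessary, and if on unions of triples, about $2n$. Neither conjecture is settled here.
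\end{abstract}

\section{Introduction}

The members of a family are allowed to repeat. Given a family $\F=(F_1,\ldots,F_m)$ of sets of edges, a matching is {\em rainbow} if its edges can be assigned to distinct indices $i$, each edge lying in the set $F_i$ assigned to it. We write $\nu(F)$ for the largest size of a matching in $F$. If a matching $M$ covers a vertex $v$, then $M(v)$ denotes the partner of $v$.

Our starting point is Drisko's theorem, in the form given to it by Aharoni and Berger.

\begin{theorem}[\cite{drisko,ab}]\label{drisko}
In a bipartite graph, any $2n-1$ matchings of size $n$ have a rainbow matching of size $n$.
\end{theorem}

Two conjectures describe what is expected in general graphs.

\begin{conjecture}[\cite{bgs,abchs}]\label{2n}
In any graph, $2n$ matchings of size $n$ have a rainbow matching of size $n$.
\end{conjecture}

\begin{conjecture}[\cite{ab,abck}]\label{abconj}
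In any graph, $n$ matchings of size $n$ have a rainbow matching of size $n-1$.
\end{conjecture}

For odd $n$ it is also conjectured that $2n-1$ matchings suffice in Conjecture \ref{2n}. It is known that $3n-2$ suffice \cite{abchs}, and that $3n-3$ suffice for $n\ge3$ \cite{badges}. Conjecture \ref{abconj} holds with $n-o(n)$ in place of $n-1$ \cite{cps}.

The goal of this work was Conjecture \ref{2n}, and we fall well short of it. We prove one sharp special case, and we do not improve the bounds for arbitrary graphs. We also disprove the natural cooperative strengthening of Conjecture \ref{abconj}.

\subsection{Deleting two vertices}

\begin{theorem}\label{main}
Let $G$ be a graph on $2n$ vertices, and suppose that $G-\{x,y\}$ is bipartite for some two vertices $x,y$. Then any $2n$ perfect matchings of $G$ have a rainbow perfect matching.
\end{theorem}

The class is small, but it contains the standard example showing that Theorem \ref{drisko} fails in general graphs. That example is due to Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{bgs}, and we use the description from \cite{badges}.

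\begin{example}\label{strip}
A {\em strip} of length $\ell$ between $x$ and $y$ has inner vertices $u_i,v_i$ $(1\le i\le \ell)$. Its edges are the {\em rungs} $u_iv_i$ and the two matchings
\[
P=\{xu_1,v_1u_2,\ldots,v_{\ell-1}u_\ell,v_\ell y\},\qquad
Q=\{xv_1,u_1v_2,\ldots,u_{\ell-1}v_\ell,u_\ell y\}.
\]
Deleting $x$ and $y$ leaves a bipartite graph. Let $n$ be even and $\ell=n-1$. Take $n-1$ copies of $P$, $n-1$ copies of $Q$, and one matching $E$ consisting of $xy$ and the rungs.

In a perfect matching avoiding $xy$, the edge at $x$ forces all the other edges. So the matching is $P$ or $Q$, and it is not rainbow. A perfect matching containing $xy$ must contain a rung, since without the rungs the inner vertices form two paths of odd order. Both of these edges lie only in $E$. Hence these $2n-1$ matchings have no rainbow perfect matching.
\end{example}

Thus Theorem \ref{main} is sharp for even $n$. The class also contains many nearly extremal families, which come from the ``badges'' of \cite{badges}.

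\begin{example}\label{badge}
Write $n-1=\ell_1+\cdots+\ell_r$, and join $x$ to $y$ by internally disjoint strips of these lengths. Extend the matchings $P_j,Q_j$ of the $j$-th strip by the rungs of all other strips, and take each extension $\ell_j$ times. A perfect matching contains some $P_j$ or $Q_j$. Its $\ell_j+1$ edges lie in only $\ell_j$ members of the family. So these $2n-2$ matchings have no rainbow perfect matching.
\end{example}

In bipartite graphs, by contrast, the extremal family is unique \cite{akz}. The same badges show that $2n-2$ augmenting paths for a matching of size $n-1$ need not contain a rainbow augmenting path. Since that matching uses up $n-1$ members, this is why the path arguments of \cite{abchs,badges} stop near $3n$.

Our proof does not use augmenting paths. We keep the bipartition that suits the majority of the matchings. The other matchings lose two edges each, but they remain useful, because the smaller matchings in Drisko's theorem are allowed to be short. This last fact is due to Aharoni, Berger, Kotlar and Ziv \cite{abkz}. It gives the bound $2n+1$ at once, and the rest of the work deals with a tied vote.

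\subsection{Cooperative versions}

\begin{notation}
Following \cite{abck,badges}, $(m,k,n)\to q$ means the following: if $m$ sets of edges in a graph are such that the union of any $k$ of them contains a matching of size $n$, then they have a rainbow matching of size $q$.
\end{notation}

In the known cooperative theorems, passing from single sets to unions of $k$ sets costs at most $k-1$ additional sets. Aharoni, Briggs, Cho and Kim \cite{abck} proved that $(2n+k-2,k,n)\to n$ in bipartite graphs, and that one set can be saved if $1<k\le n$ and the sets are non-empty. In general graphs, $(3n+k-3,k,n)\to n$ \cite{badges}.

This suggests that Conjecture \ref{abconj} should extend to $(n+k-1,k,n)\to n-1$. It does not, even for $k=2$.

\begin{theorem}\label{coop}
Let $n\ge 4$.
\begin{enumerate}
\item $(\lfloor 3(n-2)/2\rfloor,2,n)\not\to n-1$.
\item $(2n-2d,2d-1,n)\not\to n-d+1$ for $1\le d\le n/2$. In particular, $(2n-4,3,n)\not\to n-1$.
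\item There is a family $\F$ of $3n-3$ matchings with no rainbow matching of size $n$, although $\nu(\bigcup\K)\ge\min(|\K|,n)$ for every subfamily $\K$.
\end{enumerate}
\end{theorem}

Part (3) concerns the Hall-type condition of \cite[Conjecture 4.1]{abck}, which is posed there for $2n-1$ sets in a bipartite graph. It shows that in general graphs this condition would require at least $3n-2$ sets.

\section{Perfect matchings helped by shorter ones}

For a simplicial complex $\C$, let $\eta(\C)$ be the least $j$ for which the reduced rational homology $\tilde H_{j-1}(\C)$ is non-zero, and $\infty$ if there is no such $j$. We use two known results. The first is the topological version of Hall's theorem, which is the partition matroid case of the main result of \cite{abtams}.

\begin{theorem}\label{hall}
Let the sets $W_a$ $(a\in A)$ partition the ground set of a complex $\C$. If $\eta(\C[\bigcup_{a\in S}W_a])\ge |S|$ for every non-empty $S\subseteq A$, then some face of $\C$ contains an element of every $W_a$.
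\end{theorem}

The second is a lemma of Berger and McGinnis.

\begin{theorem}[{\cite[Lemma 3.1]{bm}}]\label{bm}
Let $X_1,\ldots,X_m$ be disjoint subsets of the ground set of a matroid $\mathcal N$. Let $\C$ be the complex of those subsets of $\bigcup_iX_i$ that are independent in $\mathcal N$ and meet each $X_i$ at most once. If there are distinct indices $i_1,\ldots,i_{2\ell-1}$ such that $X_{i_j}$ has rank at least $\min(j,\ell)$ for every $j$, then $\eta(\C)\ge\ell$.
\end{theorem}

We combine them as in \cite{abkz,bm}, but we keep a separate condition for each set of vertices. This allows the choice of members to depend on the set.

\begin{lemma}\label{criterion}
Let $\F$ be a family of sets of edges in a bipartite graph with sides $A,B$. Suppose that for every non-empty $S\subseteq A$ one can list $2|S|-1$ members of $\F$, with distinct indices, so that the $j$-th of them joins $S$ to at least $\min(j,|S|)$ vertices of $B$. Then some rainbow matching covers $A$.
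\end{lemma}

\begin{proof}
Let $W$ be the set of pairs $(e,i)$ with $e\in F_i$. The faces of $\C$ are the subsets of $W$ in which the indices $i$ are distinct and the $B$-ends of the edges are distinct. Let $W_a$ consist of the pairs whose edge contains $a$.

Fix $S$, and let $X_i$ be the set of pairs in $\bigcup_{a\in S}W_a$ with index $i$. Let $\mathcal N$ be the matroid in which a set of pairs is independent if its $B$-ends are distinct. The rank of $X_i$ is the number of vertices of $B$ that $F_i$ joins to $S$. So Theorem \ref{bm} gives $\eta(\C[\bigcup_{a\in S}W_a])\ge|S|$.

By Theorem \ref{hall}, there is a face with exactly one pair from each $W_a$. Its edges form a rainbow matching covering $A$.
\end{proof}

Part (a) of the next lemma is a special case of the theorem of \cite{abkz}. Part (b) saves one perfect matching.

\begin{lemma}\label{helpers}
Let $H$ be a bipartite graph with two sides of size $n$. Let $\F$ consist of $p$ perfect matchings of $H$ and $h$ further matchings, called {\em helpers}, each of size at least $n-2$. Then $\F$ has a rainbow perfect matching in each of the following cases.
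\begin{enumerate}
\item[(a)] $p\ge n+1$ and $h\ge n-2$.
\item[(b)] $p\ge n$, $h\ge n$, and some two helpers together cover at least $n-1$ vertices of one side.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A,B$ be the sides, let $S\subseteq A$, and put $\ell=|S|$. A perfect matching joins $S$ to $\ell$ vertices, and a helper joins $S$ to at least $\ell-2$. If $\ell=1$, then one perfect matching gives the list required in Lemma \ref{criterion}. If $\ell\ge2$, we may take
\begin{equation}\label{list}
\text{$\ell-2$ helpers, followed by $\ell+1$ perfect matchings,}
\end{equation}
provided that this many are available. In case (a) they are, for every $\ell\le n$.

In case (b), name the sides so that two helpers $M,M'$ together cover at least $n-1$ vertices of $B$. Replace them by the single member $M\cup M'$. A rainbow matching of the new family is also rainbow for $\F$.

At least $n-2$ helpers remain, so the lists above are available for all $\ell<n$. For $S=A$, list $n-2$ helpers, then $M\cup M'$, and then $n$ perfect matchings. The member in position $n-1$ joins $A$ to at least $n-1$ vertices, so this list also has the required property. Now apply Lemma \ref{criterion}.
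\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume that $n\ge2$. Fix a bipartition $(L,R)$ of $G-\{x,y\}$.

For every perfect matching of $G$, the difference $|L|-|R|$ equals the number of the vertices $x,y$ matched into $L$, minus the number matched into $R$. So, if $|L|\ne|R|$, then all members of the family match both $x$ and $y$ into the larger side. They then lie in one bipartite graph, and Theorem \ref{drisko} applies.

Assume from now on that $|L|=|R|=n-1$. Each member $M$ is of one of three types:
\begin{itemize}
\item {\em positive}, if $M(x)\in R$ and $M(y)\in L$;
\item {\em negative}, if $M(x)\in L$ and $M(y)\in R$;
\item {\em neutral}, if $xy\in M$.
\end{itemize}
Let $G^+$ be the bipartite subgraph formed by the edges between $L\cup\{x\}$ and $R\cup\{y\}$. Let $G^-$ be the one formed by the edges between $L\cup\{y\}$ and $R\cup\{x\}$.

Positive and neutral members are perfect matchings of $G^+$. A negative member has exactly $n-2$ edges in $G^+$, namely all its edges except those at $x$ and $y$. The same holds for $G^-$, with ``positive'' and ``negative'' exchanged.

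\medskip
{\bf Case I:} At least $n+1$ members are not negative, or at least $n+1$ are not positive.

By symmetry, assume the former. Use $n+1$ non-negative members as perfect matchings of $G^+$, and use the restrictions to $G^+$ of the other $n-1$ members as helpers. Lemma \ref{helpers}(a) gives a rainbow perfect matching.

\medskip
Outside Case I, exactly $n$ members are positive and exactly $n$ are negative.

\medskip
{\bf Case II:} Two positive members $M,M'$ differ at $x$ or at $y$.

In $G^-$, the negative members are $n$ perfect matchings, and the positive members restrict to $n$ helpers. The restriction of $M$ covers $R\setminus\{M(x)\}$ and $L\setminus\{M(y)\}$, and similarly for $M'$. Hence the two restrictions together cover all of $R$ if $M(x)\neq M'(x)$, and all of $L$ if $M(y)\ne M'(y)$. In either event they cover $n-1$ vertices of one side of $G^-$, and Lemma \ref{helpers}(b) applies.

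\medskip
{\bf Case III:} All positive members contain the same edges $xr$ and $yl$, where $r\in R$ and $l\in L$.

The graph $H=G-\{x,y,r,l\}$ is bipartite, with two sides of size $n-2$. The $n$ positive members restrict to perfect matchings of $H$. A negative member loses at most one edge at each deleted vertex, so it has at least $n-4$ edges in $H$.

Lemma \ref{helpers}(a), applied with $n-2$ in place of $n$, gives a rainbow perfect matching $N$ of $H$. (For $n=2$, take $N=\emptyset$.) Since $|N|=n-2$, at least two positive members are not used by $N$. Assigning $xr$ and $yl$ to two of them shows that $N\cup\{xr,yl\}$ is a rainbow perfect matching of $G$. \qed

\section{Proof of Theorem \ref{coop}}

Take $q$ vertex-disjoint strips of length one. The $i$-th strip has vertices $x_i,u_i,v_i,y_i$, the rung $u_iv_i$, and two perfect matchings,
\[
P_i=\{x_iu_i,v_iy_i\},\qquad Q_i=\{x_iv_i,u_iy_i\}.
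\]
Call $P_i$ and $Q_i$ the {\em slots} of the strip. Let $T$ be a set of slots, with at most one from each strip. Let $M_T$ consist of the edges of these slots, together with the rungs of all remaining strips. This is a matching of size $q+|T|$.

\begin{lemma}\label{slots}
Let $T_1,\ldots,T_m$ be pairwise disjoint sets of this kind, and let $\F=(M_{T_1},\ldots,M_{T_m})$. Then $\F$ has no rainbow matching of size $q+1$. If the slots of a non-empty subfamily $\K$ belong to $s$ different strips, then $\nu(\bigcup\K)\ge q+s$.
\end{lemma}

\begin{proof}
A matching of size $q+1$ has two edges in one strip, and these form a slot. A slot belongs to at most one $T_j$, and its edges lie in no other member of $\F$. So the matching is not rainbow.

For the second statement, choose a slot of $\K$ in each of the $s$ strips, and the rung in every other strip.
\end{proof}

For part (1), let $q=n-2$. Take the sets $\{P_i\}$ for $1\le i\le q$, and the sets $\{Q_{2i-1},Q_{2i}\}$ for $1\le i\le\lfloor q/2\rfloor$. There are $\lfloor 3q/2\rfloor$ of them, and any two involve at least two strips. By Lemma \ref{slots}, any two members contain a matching of size $n$ in their union, and there is no rainbow matching of size $n-1$.

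For part (2), let $q=n-d$, and take all $2q$ sets consisting of a single slot. Any $2d-1$ of them involve at least $d$ strips, so the corresponding members contain a matching of size $n$ in their union. There is no rainbow matching of size $n-d+1$.

For part (3), let $q=n-1$. Take the $2q$ single slots, and $n-1$ copies of the empty set. Every member has size at least $n-1$, and among any $n$ members there is one of size $n$. So the Hall-type condition holds, while Lemma \ref{slots} excludes a rainbow matching of size $n$. \qed

\section{Two possible continuations}

The proof of Theorem \ref{main} depends on there being only two competing bipartitions. When more vertices are deleted, no bipartition need suit half of the members. The following statement would be a natural next step towards Conjecture \ref{2n}.

\begin{conjecture}
For every $t$ there is a constant $c_t$ with the following property. If a graph becomes bipartite when $t$ vertices are deleted, then any $2n+c_t$ matchings of size $n$ in it have a rainbow matching of size $n$.
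\end{conjecture}

The examples in Theorem \ref{coop} use triangles in an essential way: they allow one rung to block two different members. We know of no bipartite analogue.

\begin{question}
Does $(n+k-1,k,n)\to n-1$ hold in bipartite graphs for all $k$?
\end{question}

By K\"onig's theorem, a positive answer is equivalent to the following statement about $3$-partite $3$-uniform hypergraphs. If the matching number is $\nu$, then there is a cover with at most $\nu+1$ vertices in any prescribed side and at most $\nu+1$ vertices in the other two sides together. Applied to many disjoint copies of a hypergraph, this gives the bound $\tau\le2\nu$ of Aharoni \cite{ryser}. The case $k=1$ is the bipartite case of Conjecture \ref{abconj}.

\end{document}
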